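# Geodesic metrics and uniform dyadic cubes: quantitative Bing–Moise theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete metric space is quasisymmetric to a doubling geodesic space if and only if it is doubling and of bounded turning. The loss of dimension can be made arbitrarily small, and for compact spaces we determine when the geodesic metric can be Ahlfors regular of dimension greater than one. We also prove that every doubling quasiconvex space has a system of dyadic cubes in which every cube, and every finite connected union of cubes of one generation, is the closure of a uniform domain.

## 1. Introduction

Bing [1] and Moise [18] proved that every locally connected metric continuum has a compatible geodesic metric. Bing also constructed nested partitions of such continua into uniformly locally connected "bricks" [2]. These theorems give no scale-invariant control. We prove scale-invariant versions of both.

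All spaces have at least two points. A metric space is:

- *doubling* if every ball is covered by boundedly many balls of half the radius;
- of *bounded turning* if any $x,y$ lie in a continuum of diameter at most $Cd(x,y)$;
- *quasiconvex* if any $x,y$ are joined by a curve of length at most $Cd(x,y)$.

A domain $\Omega\subset X$ is *$C$-uniform* if any $x,y\in\Omega$ are joined by a curve $\gamma\subset\Omega$ with
$$\ell(\gamma)\le Cd(x,y),\qquad \min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le C\operatorname{dist}(z,X\setminus\Omega)\quad(z\in\gamma).$$
See [10] for quasisymmetric maps. The *conformal Hausdorff* (or *Assouad*) *dimension* is the infimum of $\dim_H$ (or $\dim_A$) over all quasisymmetrically equivalent metrics.

### Geodesic metrics

Tukia and Väisälä [22] proved that doubling arcs of bounded turning are quasisymmetric to an interval. Bonk and Meyer [5] proved that doubling trees of bounded turning are quasisymmetric to geodesic trees of Hausdorff dimension arbitrarily close to $1$. To my knowledge, trees were the most general case known. We remove all topological restrictions.

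**Theorem A.** *Let $(X,d)$ be complete, doubling and of bounded turning, and let $0<\beta<1$. There is a geodesic metric $\rho$ on $X$ such that*
$$C^{-1}t^{\beta'}\le\frac{\rho(x,y)}{\rho(x,z)}\le Ct^{\beta}\qquad\text{whenever } t=\frac{d(x,y)}{d(x,z)}\le1.\tag{1}$$
*Here $C$ and $\beta'$ depend only on $\beta$ and the doubling and bounded turning constants. In particular, $\rho$ is quasisymmetrically equivalent to $d$, and $\dim(X,\rho)\le\dim(X,d)/\beta$ for both $\dim_H$ and $\dim_A$.*

Doubling and bounded turning are quasisymmetric invariants, so the characterization in the abstract follows. Both conformal dimensions of such a space can therefore be computed using geodesic metrics only. The theorem applies, for instance, to the boundary of every one-ended hyperbolic group (see [4]).

An arc $\sigma$ is a *$\lambda$-quasi-arc* if $\operatorname{diam}\sigma[p,q]\le\lambda d(p,q)$ for all $p,q\in\sigma$. Consider the following quasisymmetrically invariant condition.

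**(P)** For each $\lambda$ there is $c>0$ such that, for every $\lambda$-quasi-arc $\sigma$, every ball of radius $r\le\operatorname{diam}X$ contains a point at distance at least $cr$ from $\sigma$.

**Theorem B.** *A compact metric space is quasisymmetric to an Ahlfors $Q$-regular geodesic space for some $Q>1$ if and only if it is doubling, is of bounded turning, and satisfies* (P). *In that case every $Q$ greater than its conformal Assouad dimension occurs.*

Condition (P) holds for connected boundaries of hyperbolic groups without local cut points (Section 5).

### Uniform dyadic cubes

Uniform domains replace Lipschitz domains in analysis on metric spaces, because they inherit Poincaré inequalities and are Sobolev extension domains [3]. Rajala [20] proved that bounded domains in doubling quasiconvex spaces can be approximated by uniform domains. He worked with overlapping balls, observing that the known dyadic cubes [8, 11, 13] do not keep non-intersecting cubes apart. Those cubes need not even be connected. Connected cubes were recently obtained for special spaces, such as compact $C^1$ manifolds, by Voinov [23].

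**Theorem C.** *Let $X$ be doubling and quasiconvex, not necessarily complete. There are constants $\delta,c\in(0,1)$ and $C$, depending only on the doubling and quasiconvexity constants, and locally finite covers $\mathcal D_k$ $(k\in\mathbb Z)$ of $X$ by closed connected sets, with these properties.*

1. *The members of $\mathcal D_k$ are the closures of their interiors, and these interiors are disjoint. Each $Q\in\mathcal D_k$ is a union of members of $\mathcal D_{k+1}$, and $B(x_Q,c\delta^k)\subset Q\subset B(x_Q,C\delta^k)$ for some $x_Q$.*
2. *Two members of $\mathcal D_k$ either intersect or are at distance at least $c\delta^k$.*
3. *If a union of $n$ members of $\mathcal D_k$ is connected, then its interior is a $Cn$-uniform domain.*

*Given a doubling measure $\mu$ and $0<\eta<1$, one can also arrange the following, with all constants now depending also on $\eta$ and the doubling constant of $\mu$.*

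4. *$\mu\{x\in Q:\operatorname{dist}(x,X\setminus Q)<t\delta^k\}\le Ct^\eta\mu(Q)$ for all $Q\in\mathcal D_k$ and $t>0$.*

Property 3 fails even for Euclidean dyadic cubes, which can meet at a corner. Christ [8] obtains property 4 for some small $\eta$. Hytönen and Tapiola [12] obtain a probabilistic version for every $\eta<1$, without connectivity. We make no claim about $\eta=1$.

**Corollary D.** *Let $\Omega$ be a bounded domain in a doubling quasiconvex space, and let $\varepsilon>0$. There are uniform domains $\Omega_I,\Omega_O$ with*
$$\{x:\operatorname{dist}(x,X\setminus\Omega)\ge\varepsilon\}\subset\Omega_I\subset\Omega\subset\Omega_O\subset\{x:\operatorname{dist}(x,\Omega)<\varepsilon\}$$
*that also satisfy the exterior corkscrew condition: for all small $r$, every ball of radius $r$ centred on the boundary contains a ball of radius $cr$ outside the domain.*

Thus Rajala's theorem holds with non-tangentially accessible (NTA) domains. In particular, every Carnot group, of any step, has bounded NTA domains. See [6, 19] for earlier constructions in groups of low step.

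### Conventions

Balls are open. We write $\lesssim$ and $\approx$ for inequalities up to constants depending only on the data. An *$r$-net* is a maximal $r$-separated set.

We often colour a graph of bounded degree to divide local tasks into boundedly many classes, each consisting of tasks that are far apart. This device, and the aim of making sets either meet or stay well apart, appear in [16] and are close to [20, Lemma 2.1].

The one substantial outside result needed is the following.

**Tukia's theorem** ([21]; [16, Corollary 1.2]). *In a complete doubling space of bounded turning, any two points are joined by a $\lambda$-quasi-arc, where $\lambda$ depends only on the doubling and bounded turning constants.*

In Sections 2–4, $X$ is as in Theorem A and $\lambda$ is this constant. Section 3 shows that any suitably separated family of quasi-arcs can be made rectifiable by one change of metric, with distortion independent of the family. Section 4 builds a family for which the new metric is quasiconvex. Sections 6 and 7, which prove Theorem C, are independent of Sections 2–5.

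## 2. Doubling measures

We use a variant of the construction of Käenmäki, Rajala and Suomala [13].

Let $Y$ be a compact doubling space of diameter $1/2$. Let $\theta\le1/100$, and let $N_0\subset N_1\subset\cdots$ be $\theta^j$-nets. The *parent* of $v\in N_{j+1}$ is a chosen nearest point of $N_j$. Call $v$ *central* if its distance to its parent is less than $\theta^j/4$.

Suppose the vertices of this tree carry weights at least $b>0$, such that the weights of the children of each vertex sum to $1$ and each non-central child has weight exactly $b$. Let $\pi(v)$ be the product of the weights on the path from the root to $v$.

**Lemma 1.** *There is a doubling probability measure $\mu$ on $Y$ such that $\mu(B(x,\theta^j))\approx\pi(v)$ whenever $v\in N_j$ and $d(x,v)\le2\theta^j$. The constants depend only on $b$, $\theta$ and the doubling constant.*

*Proof.* Let $v,v'\in N_j$ with $d(v,v')\le5\theta^j$. For $i<j$, their ancestors in $N_{i+1}$ are within $9\theta^{i+1}<\theta^i/4$ of each other. If one of these ancestors is central, they therefore have the same parent. So at each level the two ancestors are equal, or both have weight $b$, or are distinct siblings. The last case occurs at most once. Hence $\pi(v)\ge b\pi(v')$.

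The weights define a probability measure on infinite branches. Let $\mu$ be its image under the map sending a branch to its limit.

A branch with limit in $B(x,\theta^j)$ passes through one of the boundedly many points of $N_j$ within $3\theta^j$ of $x$. This gives the upper bound. Every branch through a point of $N_{j+1}$ nearest to $x$ has its limit in $B(x,\theta^j)$. This gives the lower bound. Doubling follows because all weights are at least $b$. ∎

If $v\in N_j$ is nearest to $x$, its ancestor in $N_i$ is within $2\theta^i$ of $x$. Thus $\mu(B(x,\theta^j))/\mu(B(x,\theta^i))$ is comparable to the product of the weights at levels $i+1,\dots,j$ on the path to $v$.

**Lemma 2.** *Let $0<\alpha<1$. Every $\lambda$-quasi-arc $\sigma\subset X$ carries a doubling measure $\nu_\sigma$ such that, for $p,q\in\sigma$ and $0<u\le v\le\operatorname{diam}\sigma$,*
$$\nu_\sigma(B(p,u))\lesssim(u/v)^\alpha\nu_\sigma(B(p,v)),\qquad \nu_\sigma(\sigma[p,q])\approx\nu_\sigma(B(p,d(p,q))).\tag{2}$$
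*All constants are independent of $\sigma$.*

*Proof.* Rescale $\sigma$ to have diameter $1/2$, and choose $\theta\le 1/100$ with $10\theta\le\theta^\alpha$. By connectedness, $\sigma$ has points at each of the distances $0,2\theta^{j+1},4\theta^{j+1},\ldots\le\theta^j/5$ from a given $a\in N_j$. Their nearest points in $N_{j+1}$ are distinct central children of $a$. So $a$ has at least $1/(10\theta)$ central children.

Let $1/b$ bound the number of children of any vertex. Give each non-central child weight $b$, and divide the rest equally among the central children. All weights lie in $[b,\theta^\alpha]$, so Lemma 1 gives the first estimate.

For the second, put $r=d(p,q)$. The subarc $\sigma[p,q]$ lies in $B(p,2\lambda r)$. It contains a point $z$ with $d(z,p)=r/2$, and by the quasi-arc property it contains $\sigma\cap B(z,r/(2\lambda))$. Now use doubling. ∎

## 3. Making many arcs rectifiable at once

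A *road system* is a family $\Sigma$ of $\lambda$-quasi-arcs, called *roads*, together with numbers $0<s_\sigma\le\min\{1,\operatorname{diam}\sigma\}$ such that
$$\operatorname{dist}(\sigma,\sigma')\ge\min\{s_\sigma,s_{\sigma'}\}\qquad(\sigma\ne\sigma').$$

**Proposition 3.** *Let $0<\beta<1$. For every road system there is a metric $\rho$ satisfying* (1) *and, for every $T\ge1$,*
$$\ell_\rho(\sigma[p,q])\le C_T\,\rho(p,q)\qquad(\sigma\in\Sigma,\ p,q\in\sigma,\ d(p,q)\le Ts_\sigma).\tag{3}$$
*The constants $C$, $\beta'$ and $C_T$ are independent of the road system.*

As in [7, 14], we prescribe the new sizes of balls and then exclude shortcuts. Away from the roads the new metric resembles the snowflake $d^\alpha$. Along a road $\sigma$, and far below the scale $s_\sigma$, it resembles $\nu_\sigma$.

*Proof.* Fix $\alpha\in(\beta,1)$ and the measures of Lemma 2. Let $\varepsilon<1/400$ be a parameter. Until it is fixed, all implicit constants are independent of $\varepsilon$.

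Call $(x,r)$ *active for $\sigma$* if $\operatorname{dist}(x,\sigma)\le2r$ and $r\le\varepsilon s_\sigma$. We use the following separation property.

**(S)** Suppose $\operatorname{dist}(y,\sigma)\le R$, $t\le R$ and $3R<s_\sigma$. If $(y,t)$ is active for some $\sigma'\neq\sigma$, then $t\le3\varepsilon R$.

Indeed, $\operatorname{dist}(\sigma,\sigma')\le3R<s_\sigma$, which forces $s_{\sigma'}\le3R$.

In particular, if $(x,r)$ and $(x,t)$ are active for different roads and $t\le r$, then $t\le6\varepsilon r$. So each pair is active for at most one road.

**Step 1: the sizes of balls.** Put
$$m_\sigma(x,r)=\int\bigl(4-d(x,y)/r\bigr)_+\,d\nu_\sigma(y).$$
On the set $\{\operatorname{dist}(x,\sigma)\le2r\}$ we have $m_\sigma(x,r)\approx\nu_\sigma(B(p,r))$, where $p\in\sigma$ is nearest to $x$. For two points $x,x'$ of this set with $d(x,x')\le r$, doubling gives
$$|\log m_\sigma(x,r)-\log m_\sigma(x',r)|\lesssim d(x,x')/r.$$

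Let $\varphi(t)=\min\{1,(2-t)_+\}$. If $(x,r)$ is active for $\sigma$, define
$$g(x,r)=\varphi\Bigl(\frac{\operatorname{dist}(x,\sigma)}r\Bigr)\log\frac{2^\alpha m_\sigma(x,r)}{m_\sigma(x,2r)}.$$
If $(x,r)$ is active for no road, put $g(x,r)=0$. Then $|g|\lesssim1$ and $|g(x,r)-g(x',r)|\lesssim d(x,x')/r$ for all $x,x'$. Define
$$w(x,r)=r^\alpha\exp\sum_{t\in2^{\mathbb Z},\ t\ge r}g(x,t).$$
The sum is finite because $s_\sigma\le1$. For small $\varepsilon$, this function has four properties.

- **(w1)** $w(x,r)\approx w(y,r')$ if $d(x,y)\lesssim r\approx r'$.
- **(w2)** $(u/v)^{\beta'}\lesssim w(x,u)/w(x,v)\lesssim(u/v)^\beta$ for $u\le v$, with $\beta'$ independent of $\varepsilon$.
- **(w3)** $w(p,u)/w(p,v)\approx\nu_\sigma(B(p,u))/\nu_\sigma(B(p,v))$ for $p\in\sigma$ and $u\le v\le\varepsilon s_\sigma$.
- **(w4)** $w(x,u)=(u/v)^\alpha w(x,v)$ if no $(x,t)$ with $u\le t\le v$ is active.

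Property (w1) and the lower bound in (w2) follow by summing the bounds on $g$. In (w3) the sum telescopes, and (w4) is immediate.

For the upper bound in (w2), fix $x$. The dyadic scales in $[u,v)$ that are active for one road form an interval. The cutoff equals $1$ at all of them except possibly the smallest. By telescoping and (2), the sum of $g$ over this interval is bounded above by a constant. By (S), there are at most $1+\log(v/u)/\log(1/(6\varepsilon))$ such intervals. Since $\beta<\alpha$, the bound follows for small $\varepsilon$.

**Step 2: there are no shortcuts.** Put $W(x,y)=w(x,d(x,y))+w(y,d(x,y))$ and $W(x,x)=0$. The *cost* of a finite chain $z_0,\dots,z_n$ is $\sum W(z_{i-1},z_i)$. We may assume that consecutive points are distinct. Let $\rho(x,y)$ be the infimum of the costs of chains from $x$ to $y$. We show that $\rho\approx W$.

Fix $N$, and consider only chains with at most $N$ steps. Let $\kappa$ be the largest number such that every such chain, from any $x$ to any $y$, costs at least $\kappa W(x,y)$. Then $\kappa>0$, because some step starts in $B(x,d(x,y))$ and has length at least $d(x,y)/N$. Write
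$$A(\theta)=\min\{\theta^\alpha,\ \kappa\theta^{\alpha-1}\}.$$

*Claim 1. Let $\theta\le1/4$. Suppose a chain starts at $x$ and leaves $B(x,r)$. Suppose also that $(z,t)$ is inactive for all chain points $z\in B(x,r)$ and all $t\in[\theta r,r]$. Then its cost is $\gtrsim A(\theta)w(x,r)$, with a constant independent of $\theta$.*

Stop the chain when it first leaves the ball. By (w1) and (w4), $w(z,\theta r)\approx\theta^\alpha w(x,r)$ at all earlier points $z$. If some step has length at least $\theta r$, that step costs $\gtrsim\theta^\alpha w(x,r)$.

Otherwise, the chain contains at least $1/(4\theta)$ consecutive subchains whose endpoints are between $\theta r$ and $2\theta r$ apart. Each costs $\gtrsim\kappa\theta^\alpha w(x,r)$. This proves Claim 1.

*Claim 2. If $(x,r)$ is active, then a chain that starts at $x$ and leaves $B(x,r)$ has cost $\gtrsim A(\varepsilon)w(x,r)$.*

Let $\sigma$ be the active road, and write $u(y)=\operatorname{dist}(y,\sigma)$. Stop the chain when it first leaves $B(x,r)$. Put $y_0=x$. While $y_i\in B(x,r/2)$, let $y_{i+1}$ be the first later chain point with
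$$d(y_i,y_{i+1})\ge u(y_i)/10.$$
It exists because $u(y_i)\le5r/2$. The process ends at a point $y_m\notin B(x,r/2)$.

We first show that the subchain from $y=y_i$ to $y'=y_{i+1}$ costs $\gtrsim A(\varepsilon)W(y,y')$.

- If $d(y,y')\ge u(y)/5$, its last step starts within $d(y,y')/2$ of $y$ and has length at least $d(y,y')/2$. That step costs $\gtrsim W(y,y')$.
- Otherwise $d(y,y')\approx u(y)$. Let $z\in B(y,u(y)/10)$ and $t\le u(y)/10$. Then $(z,t)$ is not active for $\sigma$. By (S) with $R=2u(y)$, it is active for another road only if $t\le6\varepsilon u(y)$. Apply Claim 1 with radius $u(y)/10$ and $\theta=100\varepsilon$.

It remains to show that $\sum_iW(y_{i-1},y_i)\gtrsim w(x,r)$. This is clear if some $d_i=d(y_{i-1},y_i)$ is at least $r/100$. If none is, choose $p_i\in\sigma$ nearest to $y_i$. Since $u(y_{i-1})\le10d_i$ and $u(y_i)\le11d_i$, we have
$$d(p_{i-1},p_i)\le22d_i<r,\qquad d(p_0,p_m)\ge r/4.$$
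By (w1), (w3) and (2),
$$W(y_{i-1},y_i)\approx w(p_{i-1},22d_i)\gtrsim w(x,r)\,\frac{\nu_\sigma(\sigma[p_{i-1},p_i])}{\nu_\sigma(B(p_0,r))}.$$
These subarcs cover $\sigma[p_0,p_m]$, whose measure is $\gtrsim\nu_\sigma(B(p_0,r))$. Summing proves Claim 2.

Now take any chain from $x$ to $y\neq x$, and put $r=d(x,y)/2$. Either Claim 1 applies, or there is an active pair $(z,t)$ with $z\in B(x,r)$ on the chain and $\theta r\le t\le r$. In the second case the part of the chain after $z$ leaves $B(z,t)$, so Claim 2 applies to it. Hence the cost is at least
$$c\min\{A(\theta),\ \theta^{\beta'}A(\varepsilon)\}\,W(x,y),$$
where $c$ is independent of $\theta$, $\varepsilon$ and $N$.

Fix $\theta$ with $c\theta^{\alpha-1}\ge2$. Then fix $\varepsilon$ with $c\theta^{\beta'}\varepsilon^{\alpha-1}\ge2$. We obtain $\kappa\ge\min\{c',2\kappa\}$, with $c'>0$ independent of $N$. Since $\kappa>0$, this gives $\kappa\ge c'$. Thus $\rho\approx W$, and (1) follows from (w1) and (w2).

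**Step 3: the lengths of roads.** Let $p\ne q$ be as in (3), and put $v=\min\{d(p,q),\varepsilon s_\sigma\}$. For $z,z'\in\sigma[p,q]$ with $d(z,z')\le v$, (w3) and (2) give
$$\rho(z,z')\approx w(z,v)\frac{\nu_\sigma(\sigma[z,z'])}{\nu_\sigma(B(z,v))}\le C_T\,\rho(p,q)\frac{\nu_\sigma(\sigma[z,z'])}{\nu_\sigma(\sigma[p,q])}.$$
The measure $\nu_\sigma$ has no atoms, so summing over fine partitions gives (3). ∎

## 4. Building the roads: proof of Theorem A

Let $0<\delta<1/2$ and $r_n=\delta^n$. We construct families $\emptyset=\Sigma_0\subset\Sigma_1\subset\cdots$ of $\lambda$-quasi-arcs such that distinct members of $\Sigma_n$ are at least $r_n$ apart.

Along with them we choose increasing $r_n$-nets $X_n$ of $X$ and increasing $r_n$-nets $Y_n$ of $\bigcup\Sigma_n$. By the separation of $\Sigma_n$, each point of a road in $\Sigma_n$ is within $r_n$ of a point of $Y_n$ on the same road. Put $V_n=X_n\cup Y_n$. An *$n$-link* is a pair $u,v\in V_n$ with $d(u,v)\le5r_n$.

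**Lemma 4.** *The families can be chosen so that the following holds, with $M$ independent of $\delta$. Each $n$-link $(u,v)$ is joined by a chain of at most $M$ steps in $V_{n+1}\cap B(u,7\lambda r_n)$. Each step either is an $(n+1)$-link or has both ends on one road of $\Sigma_{n+1}$.*

*Proof.* Suppose $\Sigma_n$ is given, and put $s=r_{n+1}$.

We first treat one $n$-link $(u,v)$ with $u\ne v$. Let $J:[0,1]\to X$ be a $\lambda$-quasi-arc from $u$ to $v$. Let $\mathcal F$ consist of the roads already present that are at distance at most $s$ from $J$. Begin a list with the set $\{u\}$, and repeat these steps.

1. Let $t$ be the last parameter at which $J$ is at distance at most $s$ from a listed set. If $t=1$, stop.
2. Let $t'\ge t$ be the first parameter at which $J$ is at distance at most $s$ from an unlisted $F\in\mathcal F$. If there is none, put $t'=1$.
3. If $t'>t$, make $J[t,t']$ a new road and list it. Then list $F$, if it exists.

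Each new road is at distance at least $s$ from all earlier roads, and at most $\#\mathcal F+1$ roads are created.

Call two sets *neighbours* if both are within distance $s$ of a common point of $J$. Each listed set after the first is a neighbour of an earlier one, and $\{v\}$ is a neighbour of a listed set. So a sequence of at most $2\#\mathcal F+3$ successive neighbours leads from $\{u\}$ to $\{v\}$.

For each two consecutive sets, choose a point of each within $s$ of the common point of $J$. Once $\Sigma_{n+1}$ is complete, move each chosen road point by less than $s$ to a point of $Y_{n+1}$ on the same road. This gives a chain of the required kind, with $\lesssim\#\mathcal F+1$ steps.

To treat all links, divide them into boundedly many classes so that the first points of distinct links in one class are more than $100\lambda r_n$ apart. Treat the classes in turn, and treat the links of one class simultaneously.

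Let $K_i$ be the largest number of roads meeting a ball of radius $7\lambda r_n$ after $i$ classes. By doubling and the separation of $\Sigma_n$, $K_0$ is bounded independently of $\delta$. Also $K_{i+1}\le2K_i+1$. The number of classes is independent of $\delta$, so $\#\mathcal F$ is always bounded independently of $\delta$. ∎

For $\sigma\in\Sigma_n\setminus\Sigma_{n-1}$ put $s_\sigma=\min\{r_n,\operatorname{diam}\sigma\}$. Then $\bigcup_n\Sigma_n$ is a road system.

**Proposition 5.** *Let $\operatorname{diam}X\ge1$. Suppose that to every road system is assigned a metric satisfying* (1) *and* (3), *with positive exponents and constants independent of the system. Then for one of these metrics $\rho$, any $x,y$ with $d(x,y)\le1$ are joined by a curve of $\rho$-length $\lesssim\rho(x,y)$.*

*Proof.* Take the metric assigned to the system just constructed. Put $D(x,r)=\sup\{\rho(x,y):d(x,y)\le r\}$. By (1) and connectedness, for $u\le r\le1$ and $y,z\in B(x,7\lambda r)$,
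$$\rho(y,z)\le C_0D(x,r),\qquad D(y,u)\le C_0(u/r)^\beta D(x,r),\tag{4}$$
where $C_0$ is independent of $\delta$.

For $h>0$, let $\rho_h(x,y)$ be the infimum of $\sum\rho(z_{i-1},z_i)$ over chains from $x$ to $y$ whose steps have $d$-length at most $h$. Let $a_n$ be the supremum of $\rho_h(u,v)/D(u,r_n)$ over all $n$-links. Then $a_n\le C_0$ as soon as $5r_n\le h$.

In Lemma 4, a step $(p,q)$ along a road $\sigma$ satisfies $d(p,q)\le(14\lambda/\delta)s_\sigma$. Therefore (3) and (4) give
$$a_n\le C(\delta)+MC_0\delta^\beta a_{n+1}.$$
Fix $\delta$ so that $MC_0\delta^\beta\le1/2$. Downward induction gives $a_n\lesssim1$, uniformly in $n$ and $h$.

Now suppose $r_{n+1}<d(x,y)\le r_n$. Choose $x_k,y_k\in X_k$ within $r_k$ of $x,y$ respectively. Then $(x_n,y_n)$ is an $n$-link.

Join $x_k$ to $x_{k+1}$ by a $\lambda$-quasi-arc. The points of $X_{k+1}$ within $r_{k+1}$ of this arc are bounded in number and are connected by $(k+1)$-links. Hence $\rho_h(x_k,x_{k+1})\lesssim D(x,r_k)$, and likewise for $y$. Summing over $k\ge n$ with (4) gives
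$$\rho_h(x,y)\lesssim D(x,r_n)\lesssim\rho(x,y),$$
uniformly in $h$.

By (1), $\rho$ and $d$ have the same topology and the same bounded sets, so $(X,\rho)$ is proper. The usual Arzelà–Ascoli argument turns these chains, as $h\to0$, into a curve with the same length bound. ∎

*Proof of Theorem A.* If $X$ is bounded, rescale it to have diameter $1$. Propositions 3 and 5 give a quasiconvex metric satisfying (1).

If $X$ is unbounded, apply them to $d/R$ for $R=1,2,\dots$. Normalize the resulting metrics $\rho^{(R)}$ so that two fixed points are at distance $1$. By (1), on each bounded set we have $d^{\beta'}\lesssim\rho^{(R)}\lesssim d^\beta$, uniformly in $R$. A subsequence therefore converges locally uniformly to a metric satisfying (1).

For fixed $x,y$ and large $R$, parametrize the curves of Proposition 5 on $[0,1]$ with constant $\rho^{(R)}$-speed. By (1) they are uniformly bounded and equicontinuous for $d$. Passing to a limit shows that the limit metric is quasiconvex.

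In either case the induced length metric is bi-Lipschitz equivalent to the metric constructed. It satisfies (1), and it is geodesic because it is proper.

The bound on $\dim_H$ follows from $\rho\lesssim d^\beta$ on bounded sets. For $\dim_A$, let $a>\dim_A(X,d)$. A bounded set $E$ is covered by $\lesssim t^{-a}$ subsets of $d$-diameter at most $t\operatorname{diam}_dE$. By (1), these have $\rho$-diameter $\lesssim t^\beta\operatorname{diam}_\rho E$. Hence $\dim_A(X,\rho)\le a/\beta$. ∎

## 5. Proof of Theorem B

**Sufficiency.** After a quasisymmetric change of metric, assume $\dim_A(X,d)<Q$ and $\operatorname{diam}X=1$. Choose $\beta<1$ and $Q'$ with $\dim_A(X,d)/\beta<Q'<Q$. By Proposition 5, it suffices to give each road system an Ahlfors $Q$-regular metric satisfying (1) and (3), with some exponents and constants independent of the system.

Start with the metric $\rho$ of Proposition 3, normalized to have diameter $1/2$. Form the tree of Section 2 in $(X,\rho)$. By the covering argument just given, each vertex has $\lesssim\theta^{-Q'}$ children. By (1), the roads satisfy the conclusion of (P) in the metric $\rho$. Both statements hold with constants independent of the road system and of $\theta$.

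Call a road $\sigma$ *large at* $a\in N_j$ if it meets $B_\rho(a,3\theta^j)$ and $s_\sigma>\operatorname{diam}_dB_\rho(a,3\theta^j)$. At most one road is large at $a$. Fix $\theta$ so small that:

- every vertex has at most $\theta^{-Q}$ children;
- every $a\in N_j$ has a central child $a^*$ at $\rho$-distance more than $2\theta^{j+1}$ from the road large at $a$, if there is one.

The second condition is obtained by applying (P) to $B_\rho(a,\theta^j/5)$.

Give all children other than $a^*$ the weight $b=\theta^Q$, and give $a^*$ the rest. Lemma 1 yields a doubling measure $\mu$ with
$$\mu(B_\rho(x,u))\gtrsim(u/v)^Q\mu(B_\rho(x,v))\qquad(u\le v\le1).\tag{5}$$

The reverse inequality holds if $x\in\sigma$ and $\operatorname{diam}_dB_\rho(x,5v)<s_\sigma$. Indeed, for $\theta^j\le v$, the road $\sigma$ is then large at every $a\in N_j$ within $2\theta^j$ of $x$. A child of $a$ within $2\theta^{j+1}$ of $x$ is not $a^*$, so it has weight $\theta^Q$.

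Put
$$E(x,y)=\mu\bigl(B_\rho(x,\rho(x,y))\cup B_\rho(y,\rho(x,y))\bigr)^{1/Q}.$$
Let $\rho'(x,y)$ be the infimum of the sums of $E$ along chains from $x$ to $y$. With $R=\rho(x,y)$, a step of $\rho$-length $u$ starting in $B_\rho(x,R)$ contributes $\gtrsim\min\{u/R,1\}E(x,y)$, by (5) and doubling. Hence $\rho'\approx E$.

A doubling measure on a connected space is also reverse doubling. It follows that $\rho'$ satisfies (1) with new exponents, and that $\mu$ is Ahlfors $Q$-regular for $\rho'$. This is the standard deformation by a doubling measure; see [10, Chapter 14].

Finally, let $p,q\in\sigma$ be as in (3). By (1), there is $c_T>0$ such that $v=c_T\rho(p,q)$ satisfies $\operatorname{diam}_dB_\rho(z,5v)<s_\sigma$ for all $z\in\sigma[p,q]$. The reverse of (5) gives
$$\frac{\rho'(z,z')}{\rho'(p,q)}\le C'_T\,\frac{\rho(z,z')}{\rho(p,q)}\qquad\text{for } z,z'\in\sigma[p,q],\ \rho(z,z')\le v.$$
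So $\rho'$ inherits (3) from $\rho$.

**Necessity.** Only (P) needs proof. We use the following observation.

$(*)$ If a curve $\gamma$ has endpoints $p,q$ on a $\lambda$-quasi-arc $\sigma$ and stays within distance $h$ of $\sigma$, then $\sigma[p,q]$ stays within distance $4\lambda h$ of $\gamma$.

To see this, divide $\gamma$ into pieces of diameter at most $h$, and project the division points to nearest points of $\sigma$. The subarcs between consecutive projections have diameter at most $3\lambda h$ and cover $\sigma[p,q]$.

Let $X$ be geodesic and $Q$-regular with $Q>1$. Suppose every point of $B(x,r)$ is within $tr$ of $\sigma$, where $t<1/8$. Let $p,q$ be the first and last points of $\sigma$ in $\overline B(x,r/4)$. Apply $(*)$ to a geodesic from $p$ to $q$. It shows that $B(x,r/8)$ is covered by $\lesssim1/t$ balls of radius $6\lambda tr$. Thus $1\lesssim t^{Q-1}$, which proves (P). ∎

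**Remark.** A space is *annularly linearly connected* if any two points of $\{r\le d(p,\cdot)\le2r\}$ can be joined by an arc in $\{r/L\le d(p,\cdot)\le2Lr\}$. Connected boundaries of hyperbolic groups without local cut points have this property [17].

For a continuum, this property implies (P). Suppose every point of $B(x,r)$ is within $tr$ of $\sigma$, with $t$ small. There is $p\in\sigma$ with $d(p,x)=r/8$ that has, on each side along $\sigma$, a point at distance $r/(20L)$ from it. Join these two points in the annulus and apply $(*)$. This gives $4\lambda t\ge1/(20L^2)$.

## 6. Cubes at one scale

Theorem C and Corollary D are invariant under bi-Lipschitz changes of metric. So from now on $X$ is a doubling length space.

**Lemma 6.** *Let $\{x_a\}_{a\in A}$ be a $1$-net and let $L\ge1$. There are connected sets $K_a\ni x_a$, a constant $\Lambda\ge1$ depending only on the doubling constant, and $s\in(0,1)$ depending also on $L$, with the following properties. Put $K=\bigcup_aK_a$, and let $R_a$ be the component containing $K_a$ of the open set*
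$$U_a=\{x:\operatorname{dist}(x,K_a)<L(\operatorname{dist}(x,K)+s)\}.$$

- (a) *The sets $R_a$ cover $X$, and $R_a\subset B(x_a,\Lambda)$.*
- (b) *$\operatorname{dist}(K_a,U_b)\ge s$ for $a\ne b$.*
- (c) *If $a\ne b$ and $\operatorname{dist}(R_a,R_b)<s$, then $x_a$ and $x_b$ are joined by a curve at distance at least $s/2$ from every $R_e$ with $e\ne a,b$. Its length is bounded in terms of $L$ and the doubling constant.*

We call the curve in (c) a *corridor*. For each nearby pair of indices, the proof either builds a protected connection or makes the obstruction to one permanent. The resulting configuration resembles a fat minor in the sense of [9].

*Proof.* We grow path-connected *cores* $K_a$, starting from $K_a=\{x_a\}$.

Suppose the cores are pairwise at least $h$ apart, and $\gamma$ is a curve from a point $z$ to their union $K$. To *attach $z$ along $\gamma$*, follow $\gamma$ until it is first at distance at most $h/4$ from $K$. Continue to a core along a curve of length less than $h/3$, and add the whole path to that core. The added set lies within $h/3$ of $\gamma$, and the cores remain at least $h/4$ apart.

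**Step 1: making the cores dense.** Suppose every point is at distance less than $u$ from $K$, and $h\le u$. This holds initially with $u=h=1$.

Divide a $u/2$-net into $M_0$ classes, each $10u$-separated. For each class in turn, attach its points simultaneously along curves of length less than $u$. Simultaneous additions are at least $6u$ apart, and each class increases the radii of the cores by less than $2u$. Afterwards every point is at distance less than $u/2$ from $K$.

However many times we repeat this, $K_a\subset B(x_a,4M_0)$. Put $\Lambda=4M_0+1$.

Divide the pairs $\{a,b\}$ with $0<d(x_a,x_b)\le2\Lambda+1$ into $M$ classes, so that the centres of distinct pairs in one class are more than $100\Lambda$ apart. The number $M$ depends only on the doubling constant. Put $\tau=4^{-M}$.

Repeat the procedure above until every point is within $\tau/(4L)$ of $K$. The cores are then separated by some $h\in(0,\tau]$ that depends only on $L$ and the doubling constant.

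**Step 2: deciding each pair.** We introduce path-connected *gates* $G_{ab}$, each meeting $K_a$ and $K_b$. Cores and gates are called *pieces*. The core $K_a$ has label $a$, and the gate $G_{ab}$ has labels $a$ and $b$.

We also keep radii $p_a<q_a\le\Lambda$, initially $\Lambda-1$ and $\Lambda$. We treat one class of pairs in each round. After $i$ rounds, with the current value of $h$, the following will hold.

- Distinct pieces are at least $h$ apart, unless they are a gate and one of its two cores.
- Every piece with label $a$ lies in $B(x_a,p_a)$.
- $q_a-p_a\ge4^{-i}$.

Let $F_a$ be the union of the pieces without label $a$. Let $P_a$ be the path component of $x_a$ in $B(x_a,q_a)\setminus F_a$. The sets $F_a$ will only grow and the radii $q_a$ will only decrease, so the sets $P_a$ will only shrink.

To treat $\{a,b\}$, put $m_a=(p_a+q_a)/2$. Let $P_a'$ be the path component of $x_a$ in
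$$\{x\in B(x_a,m_a):\operatorname{dist}(x,F_a)\ge h/4\}.$$
Define $m_b$ and $P_b'$ in the same way.

*Case 1: $\operatorname{dist}(P_a',P_b')\ge h/100$.* Replace each piece meeting $B(x_a,5\Lambda)$ by its open $h/4$-neighbourhood. Set $q_a=m_a$ and $q_b=m_b$. The required separations are still at least $h/2$. Now $P_a\subset P_a'$ and $P_b\subset P_b'$, so $P_a$ and $P_b$ stay at least $h/100$ apart from now on.

*Case 2: $\operatorname{dist}(P_a',P_b')<h/100$.* Take curves $\gamma_a\subset P_a'$ from $x_a$ and $\gamma_b\subset P_b'$ from $x_b$ whose ends are less than $h/100$ apart. Since $x_a\in F_b$, we have $\operatorname{dist}(x_a,\gamma_b)\ge h/4$. Stop $\gamma_a$ at its first point $y$ with $\operatorname{dist}(y,\gamma_b)=h/100$.

Add $\gamma_a$ to $K_a$ and $\gamma_b$ to $K_b$, and create the gate $G_{ab}=B(y,h/50)$. Set $p_a=m_a$ and $p_b=m_b$.

The two enlarged cores are at least $h/100$ apart. Each is at least $h/4$ from the old pieces without its label. Every old piece other than $K_a$ and $K_b$ lies in $F_a$ or in $F_b$, so it is at least $h/5$ from the new gate.

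In both cases pieces change only inside $B(x_a,10\Lambda)$, so the pairs of one class do not interfere. At the end of the round, increase every $p_e$ by $h$, and then replace $h$ by $h/100$. Since $h\le4^{-M}$, all three conditions persist.

Let $h_1$ be the final value of $h$. For any $a\ne b$, either there is a gate $G_{ab}$ or $\operatorname{dist}(P_a,P_b)\ge h_1$. For untreated pairs this holds because their centres are far apart.

**Step 3: filling the gates.** Choose an $h_1/(10L)$-net in each gate $G_{ab}$. It has boundedly many points. Attach them one after another along curves in $G_{ab}$ ending on $K_a$, starting with the separation bound $h_1/10$.

All additions lie within $h_1/30$ of the gate. They therefore go to $K_a$ or $K_b$, and different gates can be treated simultaneously. At the end:

- the cores are separated by some $h_2\in(0,h_1/10]$ depending only on $L$ and the doubling constant;
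- each gate is at least $h_1/2$ from all cores other than its own two;
- each point of a gate is within $h_1/(10L)$ of $K$.

**Step 4: verification.** Put $s=h_2/(10L)$. We claim that
$$\operatorname{dist}(U_a,F_a)\ge s.\tag{6}$$
If $x$ is within $s$ of a core other than $K_a$, then
$$L(\operatorname{dist}(x,K)+s)\le2Ls<h_2-s\le\operatorname{dist}(x,K_a).$$
If $x$ is within $s$ of a gate without label $a$, then
$$L(\operatorname{dist}(x,K)+s)\le h_1/10+2Ls<h_1/2-s\le\operatorname{dist}(x,K_a).$$
This proves (6), and hence (b).

Also $U_a\subset B(x_a,p_a+h_1/30+\tau/4+Ls)\subset B(x_a,q_a)$. Connected open sets are path-connected, so $R_a\subset P_a\subset B(x_a,\Lambda)$.

Given $x$, take a curve from $x$ to $K$ of length less than $\operatorname{dist}(x,K)+s$, ending in $K_a$ say. Each of its points $y$ satisfies $\operatorname{dist}(y,K_a)<\operatorname{dist}(y,K)+s$. So $x\in R_a$, which proves (a).

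If $\operatorname{dist}(R_a,R_b)<s$, then $G_{ab}$ exists. The connected set $K_a\cup G_{ab}\cup K_b$ has diameter at most $4\Lambda$. By (6), it is at least $s$ from every other $R_e$. Take an $s/10$-net of this set containing $x_a$ and $x_b$. Join net points less than $s/5$ apart by curves of length less than $s/5$. A simple path from $x_a$ to $x_b$ in the resulting connected graph gives (c). ∎

## 7. Proofs of Theorem C and Corollary D

Put $r_k=\delta^k$, with $\delta$ to be chosen. For each $k\in\mathbb Z$, apply Lemma 6 to $d/r_k$. This gives disjoint index sets $A_k$, and objects $x_a,K_a,U_a,R_a$ for $a\in A_k$.

Make $A_k$ a graph by joining $a$ and $b$ when $R_a\cap R_b\ne\emptyset$. The sets $R_a$ meeting a given connected set span a connected subgraph, because they form an open cover of it.

A curve of length $\ell$ meets at most $L_0(\ell/r_k+1)$ of these sets. Here $L_0\ge1$ depends only on $\Lambda$ and the doubling constant, and so not on $L$. We take $L=2\Lambda L_0$. This fixes $s$, independently of $\delta$. We require $\delta\le s/(4\Lambda)$.

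### Parents

For $a\in A_k$, let
$$S_a=\{v\in A_{k+1}:R_v\cap K_a\ne\emptyset\}.$$
This is a connected subgraph. Let $D_a(v)$ be the graph distance from $v\in A_{k+1}$ to $S_a$. For $x\in R_v$,
$$\operatorname{dist}(x,K_a)\le2\Lambda r_{k+1}(D_a(v)+1),\qquad r_{k+1}D_a(v)\le L_0\bigl(\operatorname{dist}(x,K_a)+r_{k+1}\bigr).\tag{7}$$

Put $m=\lfloor s/(2\delta)\rfloor$, and choose offsets $o_a\in\{0,\dots,m-1\}$. Any choice will give properties 1–3. Enumerate $A_k$. The *parent* of $v$ is the first $a$ that minimizes $D_a(v)+o_a$.

If $a$ is the parent of $v$, then $D_a(v)+1\le D_b(v)+m$ for every $b\in A_k$. By (7), for $x\in R_v$,
$$\operatorname{dist}(x,K_a)\le L\bigl(\operatorname{dist}(x,K_b)+(m+1)r_{k+1}\bigr)\le L\bigl(\operatorname{dist}(x,K_b)+\tfrac34sr_k\bigr).$$
Hence $R_v\subset U_a$. By Lemma 6(b), it follows that every member of $S_a$ is a child of $a$.

Along a shortest path from a child of $a$ to $S_a$, the function $D_a$ decreases by $1$ at each step, while each $D_b$ decreases by at most $1$. So the path consists of children of $a$. Thus **the children of $a$ form a connected subgraph**.

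The union of their sets $R_v$ is connected, contains $K_a$, and lies in $U_a$. Therefore **$R_v\subset R_a$ for every child $v$ of $a$**.

### Properties 1 and 2

For $a\in A_k$ define
$$Q_a=\bigcap_{j\ge k}\ \bigcup\{\overline{R_v}:v\in A_j\text{ is a descendant of }a\},$$
and let $\mathcal D_k=\{Q_a:a\in A_k\}$. The unions are finite and decrease with $j$. So $Q_a$ is closed, lies in $\overline{R_a}$, and is the union of the cubes of its children.

The cubes cover $X$. Indeed, a point $x$ lies in some $R_v$ at each level $j\ge k$. The ancestor $a\in A_k$ of $v$ satisfies $x\in R_a$. There are only finitely many such $a$, so one occurs for infinitely many $j$, and then $x\in Q_a$.

By Lemma 6(b), the ball $B(x_a,sr_k)$ misses all other cubes of $\mathcal D_k$, so it lies in $Q_a$. Every point of $Q_a$ is a limit of centres of descendants of $a$. Each such centre is interior to $Q_a$ and lies in no other cube of $\mathcal D_k$. This proves property 1.

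Suppose $a\ne b$ and $\operatorname{dist}(R_a,R_b)<sr_k$. By Lemma 6(c), the corridor from $x_a$ to $x_b$ has length $\lesssim r_k$ and is at distance at least $sr_k/2$ from $X\setminus(Q_a\cup Q_b)$. It is connected and meets both closed cubes, so they intersect. This applies whenever $\operatorname{dist}(Q_a,Q_b)<sr_k$, which proves property 2.

### Property 3

In this part constants may depend on $\delta$.

Let $v$ be a child of $a\in A_k$. Choose $v_0\in S_a$ with $x_a\in R_{v_0}$. Then $d(x_a,x_{v_0})<sr_k/4$. Follow corridors between adjacent children of $a$ from $x_v$ to $x_{v_0}$. Then go to $x_a$ by a curve of length less than $sr_k/4$. The resulting curve has length $\lesssim r_k$ and distance $\gtrsim r_k$ from $X\setminus Q_a$.

For $x\in Q_a$, concatenate these curves along a descending sequence of cubes containing $x$. This gives a curve $\gamma$ from $x$ to $x_a$ with
$$\ell(\gamma)\lesssim r_k,\qquad\ell(\gamma_{x,z})\lesssim\operatorname{dist}(z,X\setminus Q_a)\quad(z\in\gamma).\tag{8}$$
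In particular, cubes are connected.

Let $F$ be a connected union of $n$ cubes of $\mathcal D_k$, and let $G$ be its interior. Note that $\operatorname{dist}(z,X\setminus G)=\operatorname{dist}(z,X\setminus F)$. Take distinct $x,y\in G$.

If $d(x,y)<sr_k$, let $j\ge k$ be the largest integer with $d(x,y)<sr_j$. Then $r_j\approx d(x,y)$. Choose cubes of $\mathcal D_j$ inside $F$ containing $x$ and $y$. They are equal, or their centres are joined by a corridor. That corridor and the two curves (8) form a $C$-uniform curve in $G$.

If $d(x,y)\ge sr_k$, choose cubes of $\mathcal D_k$ inside $F$ containing $x$ and $y$. Join them by a sequence of at most $n$ successively intersecting cubes of $F$. The corresponding corridors and the two curves (8) form a $Cn$-uniform curve in $G$. This proves property 3.

### Property 4

In this part implicit constants are independent of $\delta$. The inner and outer balls give $\mu(Q_a)\approx\mu(B(x_a,r_k))$ for $a\in A_k$.

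Call $v\in A_{k+1}$ a *boundary child* if $\operatorname{dist}(R_v,R_{v'})<sr_{k+1}$ for some $v'$ with a different parent. Let $a$ and $b$ be the parents of $v$ and $v'$. Then $d(x_a,x_b)<3\Lambda r_k$, and $v,v'$ are at graph distance at most $2L_0$.

The function $D_a+o_a-D_b-o_b$ is nonpositive at $v$ and nonnegative at $v'$. So $v$ belongs to
$$E_{ab}=\bigl\{v:\ x_v\in B(x_a,\Lambda r_k)\cup B(x_b,\Lambda r_k),\ \ |D_a(v)+o_a-D_b(v)-o_b|\le4L_0\bigr\}.$$

Give $v$ the mass $\mu(B(x_v,r_{k+1}))$. The total mass of the $v$ with centres in these two balls is $\lesssim\mu(B(x_a,r_k))$. For fixed $o_b$, each $v$ lies in $E_{ab}$ for at most $8L_0+1$ values of $o_a$.

Choose the offsets in the order of the enumeration. Each $a$ has boundedly many earlier $b$ with $d(x_a,x_b)<3\Lambda r_k$. By averaging over the $m$ choices, we can pick $o_a$ so that all the corresponding sets $E_{ab}$ have mass $\lesssim m^{-1}\mu(B(x_a,r_k))$.

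Since $E_{ab}=E_{ba}$, $\mu$ is doubling and $m^{-1}\lesssim\delta$, we obtain for every $a$
$$\sum_{v\text{ boundary child of }a}\mu(Q_v)\le C_1\delta\,\mu(Q_a),\tag{9}$$
with $C_1$ independent of $\delta$.

Suppose $x\in Q_a$ and $\operatorname{dist}(x,X\setminus Q_a)<sr_{k+j}$. Take a descending sequence of cubes containing $x$ and starting at $Q_a$. At each level $k+1,\dots,k+j$, the cube in this sequence is a boundary child, because a point outside $Q_a$ lies in a cube not descending from $a$.

Iterating (9), the set of such $x$ has measure at most $(C_1\delta)^j\mu(Q_a)$. Choose $\delta$ so that $C_1\delta\le\delta^\eta$. This proves property 4 and completes the proof of Theorem C. ∎

### Proof of Corollary D

Let $E$ be a nonempty bounded connected set, and let $F$ be the union of the cubes of $\mathcal D_k$ that meet it. By property 3, $G=\operatorname{int}F$ is uniform. It lies within distance $Cr_k$ of $E$. It contains $E$, because the other cubes form a closed set missing $E$.

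Each $x\in\partial G$ lies in one of those other cubes. The inner balls of its descendants containing $x$ miss $F$. This gives the exterior corkscrew condition at all scales below $r_k$.

For $\Omega_O$, take $E=\Omega$ and $k$ large.

For $\Omega_I$, decrease $\varepsilon$ if necessary so that $Z=\{x:\operatorname{dist}(x,X\setminus\Omega)\ge\varepsilon\}$ is nonempty. Cover $Z$ by finitely many balls of radius $\varepsilon/2$ centred in $Z$, and join their centres by curves in $\Omega$. The union $E$ of these balls and curves is connected and has positive distance from $X\setminus\Omega$. For large $k$ we get $Z\subset G\subset\Omega$. ∎
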